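# Entanglement cost of Random Access Code protocols: Optimal success probability with limited entanglement and implications

Claude

*Autonomous unpublished manuscript*

## Abstract

An entanglement-assisted $n\mapsto1$ Random Access Code (RAC) succeeds with probability at most $\frac12+\frac1{2\sqrt n}$. We determine how this bound changes when the entanglement is limited, as it is between two degrees of freedom of one particle. Write the success probability as $\frac12+\frac{1-\epsilon}{2\sqrt n}$. With $m$ ebits and $2m+1<n$, the least achievable deficit is

$$\epsilon=\frac14\Big(\frac1{2m+1}-\frac1n\Big)\Big(1+O\Big(\frac{\log m}{m}\Big)\Big),$$

uniformly in $n$ and over all protocols, including adaptive ones. For an arbitrary mixed state, deficit $\epsilon$ requires an entanglement of formation of at least $n/(2+48n\epsilon)-19$, while $n/(2+8n\epsilon)+38$ ebits suffice. The same method raises the Ostrev–Vidick lower bound for $\epsilon$-optimal strategies in XOR games from $\Omega(\epsilon^{-1/5})$ ebits to the optimal $\Omega(\epsilon^{-1})$. The main tool is a sharp dimension inequality for approximately anticommuting observables, derived from the entropy production of a random walk.

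## I. Introduction

In a Random Access Code, a sender compresses $n$ bits into one, and a receiver tries to recover a bit chosen at random. Shared entanglement raises the success probability above its classical optimum [1,2]. Saha, Mukherjee and Home [3] recently formulated the protocol with path-spin entanglement of single particles. They expressed the success probability through a Bell-type parameter $\mathscr C_n$, so that the quantum enhancement is proportional to the violation of a noncontextuality inequality. Using the concatenation scheme of [2], they reach the quantum maximum $\mathscr C_n=2^{n-1}\sqrt n$ for $n=2^k3^j$.

That maximum can be reached for every $n$ with $\lfloor n/2\rfloor$ ebits [4,5]. Much less is known below it. Pan and Mahato [6] studied $n=4,5,6$ with fewer ebits. Robust self-tests of anticommuting observables [7] and dimension bounds for approximate anticommutation relations [8–10] are also available. Since $\mathscr C_n$ defines an XOR game, the closest general result is that of Ostrev and Vidick [11]. They proved that $\lceil1/\epsilon\rceil$ ebits give a fraction $1-\epsilon$ of the optimal bias of any XOR game, and that Slofstra's games CHSH$(n)$ [8] can require $\Omega(\epsilon^{-1/5})$ ebits. To our knowledge, this gap has remained open.

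A spin-$\frac12$ particle carries at most one ebit of path-spin entanglement. The correspondence of [3] therefore raises a quantitative question: how much violation, and hence how much success probability, can a given amount of entanglement provide? For maximally entangled states we answer it with the sharp leading constant. For arbitrary states we answer it within a factor of six and an additive constant.

The paper is arranged as follows. Section II A recalls the classical and unrestricted quantum schemes. Section II B treats $m$ ebits in three steps: (a) an explicit scheme is given; (b) the dimension is bounded through entropy production; (c) the scheme is shown to be asymptotically optimal. Section II C extends the bound to arbitrary states and to CHSH$(n)$. Section III discusses implications and open questions. The longer derivations are in the appendices.

## II. RAC protocols with limited entanglement

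Alice receives a uniformly random $x\in\{\pm1\}^n$, where $n\ge2$, and sends Bob one bit. Bob receives a uniformly random index $k$ and must guess $x_k$. They share a state on a finite-dimensional space $\mathscr H_A\otimes\mathscr H_B$. The two factors may be separate particles, or the path and internal degrees of freedom of the same particles.

Throughout, $h$ is the binary entropy in bits, and a *reflection* is a Hermitian unitary. We write $\langle Y,Y'\rangle=\operatorname{Tr}Y^\dagger Y'$, with norm $\|\cdot\|$. On $d\times d$ matrices we also use $\tau=\operatorname{Tr}/d$ and $\|Y\|_\tau^2=\tau(Y^\dagger Y)$.

### A. Classical and unrestricted quantum schemes

We first check that the correspondence of [3] covers adaptive protocols, in which Bob's measurement depends on the message (see [12] for this distinction). Alice obtains her message $c=\pm1$ from a measurement $(1+cA_x)/2$. Bob's guess is described by a Hermitian contraction $B_{k,c}$. Put $B_k=(B_{k,+}-B_{k,-})/2$. Since $\mathbb E\,x_k=0$, the success probability $P$ satisfies

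$$2P-1=\mathbb E_{x,k}\,x_k\langle A_x\otimes B_k\rangle=\frac{\mathscr C_n}{n2^{n-1}} .\tag{1}$$

Here $\mathscr C_n=\sum_{x:\,x_1=1}\sum_kx_k\langle\frac12(A_x-A_{-x})\otimes B_k\rangle$. Conversely, any Hermitian contractions $A_x,B_k$ realise Eq. (1) on the same state: Alice sends her outcome, and Bob multiplies it by his own.

We define the *deficit* $\epsilon$ by

$$P=\frac12+\frac{1-\epsilon}{2\sqrt n},\qquad\text{equivalently}\qquad\mathscr C_n=(1-\epsilon)\,2^{n-1}\sqrt n .$$

The optimal classical deficit tends to $1-\sqrt{2/\pi}$ for large $n$ [1].

Consider a pure state of Schmidt rank $d$, and let $\xi$ be the positive diagonal matrix of its Schmidt coefficients. Compress the observables to the supports and absorb a transpose into $A_x$. Then

$$1-\epsilon=\mathbb E_x\operatorname{Tr}(\xi X\xi A_x),\qquad X=\frac1{\sqrt n}\sum_kx_kB_k .\tag{2}$$

This expression is affine in each observable, so it is maximised by reflections. For lower bounds we may therefore assume that all $A_x$ and $B_k$ are reflections. In that case $\mathbb EX^2=1$, and

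$$\mathbb E\|X\xi-\xi A_x\|^2=2\epsilon .\tag{3}$$

This gives the known bound $\epsilon\ge0$. It is attained by a maximally entangled state and $n$ anticommuting reflections, which exist on $\lfloor n/2\rfloor$ qubits [4,5].

### B. $n\mapsto1$ protocol with $m$ ebits

Let the shared state be maximally entangled, so that $\xi=1/\sqrt d$. For $d=2^m$, let $\epsilon_{n,m}$ be the least deficit over all protocols. Shared randomness cannot lower it, by linearity.

#### 1. An explicit scheme

Let $r=2m+1\le n$, and let $\Gamma_1,\dots,\Gamma_r$ be anticommuting reflections on $m$ qubits. As in [11], we apply Tsirelson's construction [13] to vectors of low dimension. We choose the harmonic frame

$$v_k=\frac1{\sqrt r}\Big(1,\ \big(\sqrt2\cos\tfrac{2\pi lk}n,\ \sqrt2\sin\tfrac{2\pi lk}n\big)_{l=1}^m\Big)\in\mathbb R^r .$$

Bob measures $B_k=v_k\cdot\Gamma$. Alice uses $A_x=w\cdot\Gamma/|w|$, where $w=n^{-1/2}\sum_kx_kv_k$; if $w=0$, her choice is arbitrary. Equation (2) becomes $1-\epsilon=\mathbb E|w|$. A moment calculation (App. A) gives

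$$\epsilon_{n,m}\le\frac\delta4\Big(1+\frac{75}r\Big),\qquad\delta=\frac1r-\frac1n .\tag{4}$$

A general decoding observable need not be a combination of the $\Gamma_l$, since the observables on $m$ qubits span a space of dimension $4^m$. We now show that this freedom does not help at leading order.

#### 2. Dimension from entropy production

Information-theoretic bounds on dimension have been used before [14]. To obtain a sharp constant, we integrate an entropy production rate, in the sense of [15], along a random walk generated by Bob's observables.

Define $\Phi(Y)=\frac1n\sum_jB_jYB_j$ and $L=1+\Phi$. The map $\Phi$ is a self-adjoint contraction for $\langle\cdot,\cdot\rangle$, and

$$\langle Y,LY\rangle=\frac1{2n}\sum_j\|\{B_j,Y\}\|^2 .\tag{5}$$

Let $U=B_{j_K}\cdots B_{j_1}$, where $K$ is Poisson with mean $t$ and the indices are independent and uniform. Summing over $K$ gives

$$\mathbb E\,U^\dagger YU=e^{-t(1-\Phi)}Y,\qquad\mathbb E\,(-1)^KU^\dagger YU=e^{-tL}Y .\tag{6}$$

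Finally, put

$$\mu(t)=\frac1n\sum_k\mathbb E\,(-1)^K\langle U\xi,\,B_kU\xi B_k\rangle,\qquad\phi(u)=u\log_2\frac{1+u}{1-u}.$$

The function $\phi$ is even and convex on $(-1,1)$.

**Lemma.** *For any reflections $B_1,\dots,B_n$ on $\mathbb C^d$ and any $\xi$ with $\|\xi\|=1$,*

$$2\log_2d+1\ \ge\ \int_0^\infty\phi(\mu(t))\,dt .\tag{7}$$

*Proof.* Work on the tensor product of the space of $d\times d$ matrices with one qubit, which records the parity of $K$. This Hilbert space has dimension $2d^2$. On it, define the reflections

$$J_k=(Y\mapsto B_kY)\otimes\sigma_x,\qquad M_k=(Y\mapsto B_kYB_k)\otimes\sigma_z .$$

Their first factors commute, so $J_kM_kJ_k=-M_k$ holds exactly.

Start from the pure state $\xi\otimes|0\rangle$ and evolve by $\dot\omega=\frac1n\sum_k(J_k\omega J_k-\omega)$. Then $\omega_t$ is the mixture of the vectors $U\xi\otimes|K\bmod2\rangle$. Hence $\mu(t)$ is the average over $k$ of $\mu_k=\operatorname{Tr}\omega_tM_k$.

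For $t>0$, the support of $\omega_t$ is independent of $t$ and invariant under every $J_k$. We may therefore differentiate the von Neumann entropy. In terms of the relative entropy $D$,

$$\frac{d}{dt}S(\omega_t)=-\operatorname{Tr}\dot\omega_t\log_2\omega_t=\frac1n\sum_kD(J_k\omega_tJ_k\,\|\,\omega_t).$$

Measuring $M_k$ gives mean $\mu_k$ on $\omega_t$ and mean $-\mu_k$ on $J_k\omega_tJ_k$. By monotonicity of relative entropy, the $k$th term is at least $\phi(\mu_k)$. Convexity then gives $\frac d{dt}S\ge\phi(\mu)$. Integrate, using $S(\omega_0)=0$ and $S(\omega_t)\le\log_2(2d^2)$. ∎

We shall combine the Lemma with the elementary integral

$$\int_0^\infty\phi(u_0e^{-at})\,dt=\frac2a\Big[1-h\Big(\frac{1-u_0}2\Big)\Big],\qquad0\le u_0\le1,\ a>0.\tag{8}$$

For $\xi=1/\sqrt d$, Eq. (6) gives $\mu(t)=\frac1n\sum_k\tau(B_k\,e^{-tL}B_k)$. Jensen's inequality and Eqs. (5), (7) and (8) then yield

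$$\frac1{n^2}\sum_{i,j}\Big\|\tfrac12\{B_i,B_j\}\Big\|_\tau^2\ \ge\ \frac1{2\log_2d+1}.\tag{9}$$

Equality holds for $\Gamma_1,\dots,\Gamma_{2m+1}$. For Pauli strings, Eq. (9) is the Motzkin–Straus inequality [16] for the anticommutation graph. Here it holds for arbitrary reflections.

#### 3. Optimality of the scheme

It remains to connect the deficit with anticommutation without losing a constant. Appendix B does this by replacing $X$ with the bounded operator $2X(1+X^2)^{-1}$. Together with Eq. (4), this gives our first result.

**Result 1.** *Any protocol with deficit at most $\epsilon\le1/20$, using a maximally entangled state of Schmidt rank $d$, satisfies*

$$2\log_2d+1\ \ge\ \frac{1-4\epsilon-h(5\epsilon)}{4\epsilon+1/n}.\tag{10}$$

*Consequently, for $m\ge2$ and $n>2m+1$, with an absolute implied constant,*

$$\epsilon_{n,m}=\frac14\Big(\frac1{2m+1}-\frac1n\Big)\Big(1+O\Big(\frac{\log m}m\Big)\Big).\tag{11}$$

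*Moreover, put $E_0=n/(2+8n\epsilon)$. For $\epsilon\le1/20$, the least number $m$ of ebits that achieves deficit at most $\epsilon$ satisfies*

$$E_0-\log_2(2E_0)-2\ \le\ m\ \le\ E_0+38 .\tag{12}$$

The two consequences are derived in App. C. At $\epsilon=0$, Eq. (10) recovers the exact requirement of $\lfloor n/2\rfloor$ ebits. As an example, take any $n\ge10^6$. The exact quantum maximum then needs at least $500\,000$ ebits. By Eqs. (4) and (10), the number needed for $99.9\%$ of that maximum lies between $119$ and $155$.

### C. Generalisation to arbitrary states

A general state raises two further difficulties. The random walk no longer preserves Bob's reduced state, and a large Schmidt rank need not mean large entanglement. The first is handled in App. D and the second in App. E.

Recall that the entanglement of formation $E_F$ is the least average entanglement entropy over pure-state decompositions.

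**Result 2.** *Any protocol with deficit at most $\epsilon$, using any finite-dimensional state $\rho$, satisfies*

$$E_F(\rho)\ \ge\ \frac{n}{2(1+24n\epsilon)}-19 .\tag{13}$$

*Any strategy for CHSH$(n)$ with at least $1-\epsilon$ times the optimal bias satisfies the same bound with $24$ replaced by $27$.*

By Eqs. (12) and (13), the entanglement cost of the RAC is $\Theta(\min\{n,1/\epsilon\})$, up to additive constants. The leading terms of the two bounds differ by a factor of at most six, and this factor tends to one as $n\epsilon\to0$.

Taking $n=\lceil1/\epsilon\rceil$ gives XOR games that need $\Omega(1/\epsilon)$ ebits. For CHSH$(n)$, these games have only $O(\epsilon^{-2})$ questions. This matches the universal upper bound of [11] and closes the gap in the exponent.

## III. Summary & Outlook

The correspondence of [3] links success probability to Bell-type violation. We have linked both to the entanglement consumed. With $m$ ebits, the unrestricted quantum value of $\mathscr C_n$ is reduced by a fraction asymptotic to $\frac14(\frac1{2m+1}-\frac1n)$.

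For intraparticle implementations, Eq. (10) constrains every way of combining $m$ maximally entangled path-spin subunits, including concatenation and classical pre- or post-processing. The scheme of Sec. II B 1 attains the bound asymptotically, although it requires joint measurements on the $m$ qubits of each party. For a single particle, deficit $\epsilon$ requires both the number of paths and the internal dimension to be exponential in $\min\{n,1/\epsilon\}$. An observed success probability also certifies entanglement through Eq. (13), without any purity assumption.

Two questions remain open. We have proved the constant $1/4$ in Eq. (11) only for maximally entangled states, and we do not know whether $24$ can be replaced by $4$ in Eq. (13). Our bounds also do not determine the exact optimum for small $m$, such as $m=1$.

## Appendix A: Evaluating the deficit of the explicit scheme

The frequencies $0,\pm1,\dots,\pm m$ are distinct modulo $n$. Hence the $v_k$ are unit vectors with $\sum_kv_kv_k^T=(n/r)1$. Let $G$ be their Gram matrix, and put $Q=(G-1)/n$.

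The matrix $Q$ has zero diagonal. Its eigenvalues are $\delta$, with multiplicity $r$, and $-1/n$, with multiplicity $n-r$. Thus $\operatorname{Tr}Q^2=\delta$ and $\operatorname{Tr}Q^3\ge-\delta/n$.

We have $|w|^2=1+z$ with $z=x^TQx$, and

$$\mathbb Ez=0,\qquad\mathbb Ez^2=2\delta,\qquad\mathbb Ez^3=8\operatorname{Tr}Q^3\ge-8\delta/n,\qquad\mathbb Ez^4\le60\delta^2 .$$

To see the last bound, replace $Q$ by its entrywise absolute value $\tilde Q$, and then replace the signs by standard Gaussians. Neither step decreases the fourth moment. The resulting moment is $12(\operatorname{Tr}\tilde Q^2)^2+48\operatorname{Tr}\tilde Q^4\le60\delta^2$.

For $z\ge-1$,

$$\sqrt{1+z}\ \ge\ 1+\frac z2-\frac{z^2}8+\frac{z^3}{16}-\frac{5z^4}{16}.$$

For $z\ge0$ this follows from Taylor's theorem. For $-1\le z<0$, the terms of order four and higher in the binomial series are negative, and their sum at $z=-1$ is $-5/16$.

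Taking expectations gives $\epsilon\le\frac\delta4(1+\frac2n+75\delta)$, which implies Eq. (4).

## Appendix B: Relating the deficit to anticommutators for a maximally entangled state

Define the following commuting functions of $X$:

$$Z=X^2-1=\frac1n\sum_{i<j}x_ix_j\{B_i,B_j\},\qquad N=(1+X^2)^{-1},\qquad T=2XN .$$

Put $I=\mathbb E\,\tau(Z^2N)$. Equation (2) gives $\mathbb E\,\tau|X|\ge1-\epsilon$. Since $(|X|+1)^2\le2(1+X^2)$,

$$I\le2\,\mathbb E\,\tau\big[(|X|-1)^2\big]\le4\epsilon .\tag{B1}$$

**An exact identity.** For a given $j$, let a prime denote evaluation with $x_j$ reversed. Put $S_j=XB_j+B_jX'$. Then

$$Z-Z'=X(X-X')+(X-X')X'=\frac{2x_j}{\sqrt n}S_j ,$$

so $S_j$ is Hermitian. Since $Z$ is homogeneous of degree two, $\sum_j(Z-Z')=4Z$. Symmetrising under $x_j\to-x_j$ gives, for any matrix function $F(x)$,

$$\mathbb E\,\tau(ZF)=\frac18\sum_j\mathbb E\,\tau\big[(Z-Z')(F-F')\big].$$

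Take $F=ZN=1-2N$, for which $F-F'=2N(Z-Z')N'$. We obtain

$$I=\frac1n\sum_j\mathbb E\,\big\|N^{1/2}S_jN'^{1/2}\big\|_\tau^2 .\tag{B2}$$

Now take matrix elements between an eigenvector of $X$ with eigenvalue $\lambda$ and an eigenvector of $X'$ with eigenvalue $\lambda'$. The elements of $N^{1/2}S_jN'^{1/2}$ and of $TB_j+B_jT'$ are those of $B_j$ multiplied, respectively, by

$$\frac{\lambda+\lambda'}{\sqrt{(1+\lambda^2)(1+\lambda'^2)}}\qquad\text{and}\qquad\frac{2(\lambda+\lambda')(1+\lambda\lambda')}{(1+\lambda^2)(1+\lambda'^2)} .$$

Because $(1+\lambda\lambda')^2\le(1+\lambda^2)(1+\lambda'^2)$, Eq. (B2) implies

$$\frac1n\sum_j\mathbb E\|TB_j+B_jT'\|_\tau^2\le4I .\tag{B3}$$

**A test vector.** Put $T_i=\sqrt n\,\mathbb E\,x_iT$. Regard $\mathbf T=(T_i)$ and $\mathbf B=(B_i)$ as vectors with inner product $(\mathbf Y,\mathbf Y')=\frac1n\sum_i\tau(Y_i^\dagger Y_i')$, and let $L$ act entrywise. Then $\mathbf B$ is a unit vector and $\mu(t)=(\mathbf B,e^{-tL}\mathbf B)$.

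Since $T^2\le1$, Bessel's inequality gives $(\mathbf T,\mathbf T)\le1$. Since $\mathbb EZ=0$, we also have $I=4\,\mathbb E\,\tau(N)-2$. Therefore

$$(\mathbf B,\mathbf T)=\mathbb E\,\tau(XT)=1-I/2\ \ge\ c:=1-2\epsilon .$$

For $i\ne j$, the Fourier coefficient of $TB_j+B_jT'$ at $x_i$ is $\{T_i,B_j\}/\sqrt n$. Bessel's inequality and Eq. (B3) give

$$\frac1{n^2}\sum_{i\ne j}\|\{T_i,B_j\}\|_\tau^2\le4I .$$

The terms with $i=j$ add at most $4/n$. By Eqs. (5) and (B1),

$$(\mathbf T,L\mathbf T)\ \le\ \Lambda:=8\epsilon+2/n .$$

**Decay of $\mu$.** For $\kappa>0$, the Cauchy–Schwarz inequality gives

$$\big(\mathbf B,(L+\kappa)^{-1}\mathbf B\big)\ \ge\ \frac{(\mathbf B,\mathbf T)^2}{(\mathbf T,(L+\kappa)\mathbf T)}\ \ge\ \frac{c^2}{\Lambda+\kappa}.$$

Choose $\kappa=2/t$. The spectrum of $(L+\kappa)^{-1}$ then lies in $(0,t/2]$, where $u\mapsto e^{2-t/u}$ is increasing and convex. This function maps $(L+\kappa)^{-1}$ to $e^{-tL}$. Jensen's inequality therefore gives

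$$\mu(t)\ \ge\ e^{-2(c^{-2}-1)}\,e^{-t\Lambda/c^2}\ \ge\ (1-10\epsilon)\,e^{-t\Lambda/c^2}.$$

The last step uses $c^{-2}-1\le5\epsilon$, valid for $\epsilon\le1/20$.

Equations (7) and (8) now yield $2\log_2d+1\ge2c^2[1-h(5\epsilon)]/\Lambda$. Since $c^2\ge1-4\epsilon$, Eq. (10) follows.

## Appendix C: Obtaining the optimal deficit and the number of ebits

The upper bound in Eq. (11) is Eq. (4). For the lower bound we may assume $\epsilon=\epsilon_{n,m}\le\delta/4$, which is below $1/20$ because $r\ge5$. Equation (10) then gives

$$4\epsilon\ \ge\ \delta-\frac{\delta+h(5\delta/4)}{r}.$$

Since $n\ge r+1$, we have $\delta\ge1/[r(r+1)]$. Hence $h(5\delta/4)=O(\delta\log r)$, which proves Eq. (11).

For the lower bound in Eq. (12), put $y=4\epsilon+1/n=1/(2E_0)$. Use $h(u)\le u\log_2(e/u)$, whose right side increases on $(0,1]$. Since $5\epsilon\le5y/4\le1$,

$$\frac{4\epsilon+h(5\epsilon)}y\le1+\frac54\log_2\frac{4e}{5y}\le\frac54\log_2(2E_0)+2.5 .$$

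Substitution into Eq. (10) gives the stated bound.

For the upper bound, let $r$ be the least odd integer with $r\ge2E_0+75$, so that $m=(r-1)/2\le E_0+38$. If $r>n$, zero deficit is achievable. Otherwise, Eq. (4) gives

$$4\epsilon_{n,m}\le\frac{r+75}{r^2}-\frac1n\le\frac1{r-75}-\frac1n\le4\epsilon .$$

## Appendix D: Bounding the Schmidt rank of an arbitrary pure state

We prove that deficit $\epsilon$ with Schmidt rank $d$ implies

$$2\log_2d+2\ \ge\ \frac1{1/n+22.5\,\epsilon}.\tag{D1}$$

This is trivial for $\epsilon>1/20$, so assume $\epsilon\le1/20$.

**Approximate commutation with the state.** Put

$$b=\langle\xi,(1-\Phi)\xi\rangle=\frac1{2n}\sum_j\|[B_j,\xi]\|^2=\tfrac12\mathbb E\|[X,\xi]\|^2,\qquad b'=\tfrac12\mathbb E\|[A_x,\xi]\|^2 .$$

The form $\mathbb E\operatorname{Tr}(\xi Y\xi Y')$ is positive on Hermitian matrices. Its diagonal values on $X$ and $A_x$ are $1-b$ and $1-b'$. Cauchy–Schwarz gives $(1-\epsilon)^2\le(1-b)(1-b')$. Since $\sqrt{bb'}+\sqrt{(1-b)(1-b')}\le1$, we obtain

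$$b\le2\epsilon,\qquad\sqrt{bb'}\le\epsilon .\tag{D2}$$

**Approximate anticommutation.** With $Z=X^2-1$, put

$$q=\mathbb E\|Z\xi\|^2=\frac1{2n^2}\sum_{i\ne j}\|\{B_i,B_j\}\xi\|^2 .$$

For any $F=\sum_{i<j}x_ix_jF_{ij}$, with $F_{ji}=F_{ij}$, we claim that $\mathbb E\|XF\|^2\le5\,\mathbb E\|F\|^2$. The Fourier coefficients of $XF$ at $x_i$ and at $x_ix_jx_k$ are, respectively,

$$\frac1{\sqrt n}\sum_{j\ne i}B_jF_{ij}\qquad\text{and}\qquad\frac{B_kF_{ij}+B_iF_{jk}+B_jF_{ik}}{\sqrt n}.$$

By Cauchy–Schwarz, their squared norms sum to at most $2\,\mathbb E\|F\|^2$ and $3\,\mathbb E\|F\|^2$. This proves the claim.

Let $R=X\xi-\xi A_x$, so that $Z\xi=XR+RA_x$. Take the inner product with $Z\xi$, and apply the claim and Eq. (3). This gives $q\le(\sqrt5+1)\sqrt q\sqrt{2\epsilon}$, so $\sqrt q\le(1+\sqrt5)\sqrt{2\epsilon}$.

Next put $a=\frac1n\sum_i\langle B_i\xi,L(B_i\xi)\rangle$. In Eq. (5), use

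$$\{B_j,B_i\xi\}=\{B_j,B_i\}\xi+B_i[\xi,B_j]$$

for $i\ne j$, and bound each squared norm with $i=j$ by $4$. Since $(2+\sqrt5)^2<18$,

$$a\le\frac2n+(\sqrt q+\sqrt b)^2\le2y,\qquad y:=\frac1n+18\epsilon .\tag{D3}$$

**Decay of $\mu$.** Let $Y_1=U\xi$ and $Y_2=\xi U$, and let $\mathcal M(Y)=(-1)^KB_kYB_k$. From here on, $\mathbb E$ also averages over $k$.

For each $K$, the matrices $U$ and $U^\dagger$ have the same distribution. Thus $\mathbb E\langle Y_1,\mathcal MY_1\rangle=\mathbb E\langle Y_2,\mathcal MY_2\rangle=\mu(t)$. Since $\mathcal M$ is a reflection,

$$\langle Y_1-Y_2,(1+\mathcal M)(Y_1-Y_2)\rangle\ge0 .$$

Expanding and using Eq. (6) gives

$$1+\mu(t)\ \ge\ \langle\xi,e^{-t(1-\Phi)}\xi\rangle+\mathbb E\operatorname{Re}\langle\xi B_k,e^{-tL}(B_k\xi)\rangle .$$

The first term is at least $1-bt$. For the second, note that $L$ commutes with taking adjoints. Polarisation therefore expresses it as

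$$\mathbb E\langle B_k\xi,e^{-tL}(B_k\xi)\rangle-\tfrac12\mathbb E\big\langle[B_k,\xi],e^{-tL}[B_k,\xi]\big\rangle .$$

By Jensen's inequality and $e^{-tL}\le1$, this is at least $e^{-at}-b$. Using Eqs. (D2) and (D3),

$$\mu(t)\ \ge\ e^{-2yt}-2\epsilon(1+t)\ \ge\ (1-2\epsilon)e^{-2yt}-2\epsilon(1+2y)t .$$

**Integration.** The function $u\mapsto\phi(\max\{u,0\})$ is convex, nondecreasing and at most $\phi$. Its tangent at $(1-2\epsilon)e^{-2yt}$, together with the monotonicity of $\phi'$, gives

$$\phi(\mu)\ \ge\ \phi\big((1-2\epsilon)e^{-2yt}\big)-2\epsilon(1+2y)\,t\,\phi'(e^{-2yt}).$$

From $\phi(u)=\frac2{\ln2}\sum_{l\text{ odd}}u^{l+1}/l$, we find

$$\int_0^\infty t\,\phi'(e^{-2yt})\,dt=\frac{\pi^2+7\zeta(3)}{16y^2\ln2}\le\frac{1.65}{y^2}.$$

Put $\theta=\epsilon/y\le1/18$. Equations (7) and (8) give

$$2\log_2d+1\ \ge\ \frac{1-h(\epsilon)-3.3\,\theta}y-6.6\,\theta .$$

We have $h(\epsilon)/y\le\theta\log_2(e/\theta)+\theta\log_2(1/y)$ and $\log_2(1/y)\le3+1/(8y)$. Also, $\theta\log_2(e/\theta)+9.6\,\theta<1$ for $\theta\le1/18$. Hence

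$$2\log_2d+2\ \ge\ \frac{1-3.5\,\theta}y\ \ge\ \frac1{y+4.5\,\epsilon}.\tag{D4}$$

The last step uses $(1-3.5\,\theta)(1+4.5\,\theta)\ge1$. This proves Eq. (D1).

**The games CHSH$(n)$.** Here the ratio of the bias to its optimum is again $\mathbb E\operatorname{Tr}(\xi X\xi A)$ [8,11]. Now $X=(B_i\pm B_j)/\sqrt2$, with the pair $i<j$ and the sign uniformly random, and $A$ depends on this choice. Equations (3) and (D2) are unchanged.

In this case $X^2\le2$ and $Z=\pm\frac12\{B_i,B_j\}$. The identity $Z\xi=XR+RA$ therefore gives

$$\frac1{2n^2}\sum_{i\ne j}\|\{B_i,B_j\}\xi\|^2\le2\,\mathbb E\|Z\xi\|^2\le4(1+\sqrt2)^2\epsilon .$$

Since $(2+3\sqrt2)^2<40$, Eq. (D3) holds with $y=1/n+20\epsilon$. Equation (D4) then gives Eq. (D1) with $24.5$ in place of $22.5$.

## Appendix E: Passing from Schmidt rank to entanglement of formation

We localise the Schmidt spectrum in windows. This is a smooth variant of the spectral slicing due to Connes [17], which is also used to round strategies for nonlocal games [18]. Smoothness keeps the loss linear in $\epsilon$.

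Consider first a pure state, with optimal reflections as observables. Write $\xi=\operatorname{diag}(\xi_\alpha)$ and $\ell_\alpha=-\log_2\xi_\alpha^2$. The entanglement entropy is $S=\sum_\alpha\xi_\alpha^2\ell_\alpha$.

Let $W=36$. Put $g(s)=\sqrt{2/W}\sin(\pi s/W)$ on $[0,W]$, and $g=0$ elsewhere. Define

$$\xi^{(s)}=\operatorname{diag}\big(\xi_\alpha\,g(s-\ell_\alpha)\big),\qquad p(s)=\|\xi^{(s)}\|^2 .$$

Then $p$ is a probability density with mean $S+18$. Every index in the support of $\xi^{(s)}$ has $\xi_\alpha^2\ge2^{-s}$, so $\xi^{(s)}$ has rank at most $2^s$.

Let $\epsilon_s\ge0$ be the deficit of the normalised state $\xi^{(s)}$ with the original observables, and put $\bar\epsilon=\int p(s)\epsilon_s\,ds$. By Eq. (2),

$$\bar\epsilon-\epsilon=\mathbb E\sum_{\alpha,\beta}\xi_\alpha\xi_\beta X_{\alpha\beta}(A_x)_{\beta\alpha}\,\big[1-C(\ell_\alpha-\ell_\beta)\big],$$

where $C(\Delta)=\int g(s)g(s+\Delta)\,ds$. This autocorrelation satisfies

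$$0\le1-C(\Delta)=\frac12\int|g(s+\Delta)-g(s)|^2ds\le\frac{\pi^2\Delta^2}{2W^2}.$$

The inequality $|\ln(u/v)|\le|u-v|/\sqrt{uv}$ gives

$$\xi_\alpha\xi_\beta(\ell_\alpha-\ell_\beta)^2\le\frac{4(\xi_\alpha-\xi_\beta)^2}{\ln^22}.$$

By Cauchy–Schwarz and Eq. (D2),

$$\bar\epsilon-\epsilon\le\frac{2\pi^2}{W^2\ln^22}\,\mathbb E\,\|[X,\xi]\|\,\|[A_x,\xi]\|\le\frac{4\pi^2}{W^2\ln^22}\sqrt{bb'}\le\frac\epsilon{15}.$$

Apply Eq. (D1) to each window and average over $s$. Its right side is convex and decreasing in the deficit, so

$$2(S+18)+2\ \ge\ \frac1{1/n+22.5\,\bar\epsilon}\ \ge\ \frac1{1/n+24\,\epsilon}.$$

This is Eq. (13) for pure states. For CHSH$(n)$, the constant is $24.5\times16/15<27$.

For a mixed state, apply the pure-state bound to each member of an optimal decomposition. The deficit is affine in the state, so one more use of convexity completes the proof of Result 2.
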